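# A short proof of shock formation for the compressible Euler equations on the sphere

Claude

*Autonomous unpublished manuscript*

**Abstract.** An, Chen, Qi and Su proved that smooth data close to the self-similar Burgers profile form a point shock for the isentropic Euler equations on $\mathbb S^2$. We give a short proof of their theorem, for a larger class of data. In coordinates attached to the sound fronts, one weighted space-time $L^2$ estimate controls all higher derivatives. Its weight vanishes at the final time only to second order, however many derivatives are taken. Taylor's formula in time therefore gives regularity up to the shock.

## 1. Introduction

Consider a gas with pressure $\rho^\gamma/\gamma$, $\gamma>1$, on the sphere of radius $r_0$. Put $\alpha=(\gamma-1)/2$ and $\sigma=\rho^\alpha/\alpha$, and let $t$ be physical time multiplied by $(1+\alpha)/2$. The Euler equations are

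$$\tfrac{1+\alpha}2\partial_t\sigma+\nabla_v\sigma+\alpha\sigma\operatorname{div}v=0,\qquad \tfrac{1+\alpha}2\partial_tv+\nabla_vv+\alpha\sigma\nabla\sigma=0. \tag{1}$$

### Previous results

In flat space, shock formation without symmetry has been proved by four methods.

* Alinhac [A2] treated quasilinear wave equations by a Nash–Moser iteration in characteristic coordinates.
* Christodoulou [C], and Luk and Speck [LS] with vorticity, use acoustic geometry and a descending hierarchy of singular energies. The recent papers [AS, KWYY] build on this framework.
* Buckmaster, Shkoller and Vicol [BSV] use modulated self-similar variables.
* Shkoller and Vicol [SV] use characteristic coordinates and differentiated Riemann variables. They lose no derivatives and go beyond the first singular time.

On the sphere, the only proof we know is that of An, Chen, Qi and Su [ACQS, Theorems 1.1 and 3.2]. It follows [BSV]. It needs six modulation equations, weighted pointwise estimates for derivatives up to fourth order in three spatial regions, a vorticity estimate and a top-order energy estimate.

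### The theorem

Let $u$ be stereographic coordinates centred at the south pole, so that the metric is $(1+|u|^2/4r_0^2)^{-2}|du|^2$. A rotation $\mathsf O$ and a number $\psi$ define the chart $(u_1-\frac12\psi u_2^2,\,u_2)\circ\mathsf O^{-1}$. The *frame of* $(\mathsf O,\psi)$ consists of the unit normal $N$ and unit tangent $T$ to the level curves of the first coordinate.

Fix $|\psi_0|\le10$, and let $x$ and $(N_0,T_0)$ be the chart and frame of $(I,\psi_0)$. Fix $\sigma_\infty>0$ and set

$$U=\big(v\cdot N_0+\sigma-\sigma_\infty,\ \ v\cdot N_0-\sigma+\sigma_\infty,\ \ \sqrt2\,v\cdot T_0\big),\qquad c=\frac{2\alpha\sigma_\infty}{1+\alpha}.$$

Let $\tau_0=\delta^2$ be small. The data are

$$U(0,x)=\delta V_0(x_1/\delta^3,\,x_2/\delta),\qquad V_0=(w_0,q_0)\in C_c^\infty(\mathbb R^2;\mathbb R\times\mathbb R^2).$$

Write $y$ for the argument of $V_0$, and put $\partial_i=\partial_{y_i}$, $\eta=1+y_1^2+y_2^6$ and $\langle a\rangle=\sqrt{1+a^2}$. For constants $1\le M_0\le M$ we assume:

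**(H1)** $V_0$ is supported in $\{|y_1|\le\delta^{-2},\ |y_2|\le\delta^{-2/3}\}$. Also $|\partial_y^jV_0|\le M$ for $1\le j\le4$, and $\|\partial_yV_0\|_{H^{33}}\le M\delta^{-2}$.

**(H2)** $|q_0|+|\partial_2q_0|\le M\delta$ and $|\partial_1q_0|\le M\delta^2$. Also $|\partial_y^j\partial_1w_0|\le M\eta^{-1/3}$ for $j=1,2$.

**(H3)** $\partial_1w_0(0)=-1$, and
$$1+\partial_1w_0\ge M_0^{-1}\min(|y|^2,1),\qquad|\partial_1w_0|\le M_0\eta^{-1/3},\qquad|\partial_2w_0|\le M_0\min(|y|^2,1).$$
On the disc $|y|\le1/M$ we have $\nabla^2\partial_1w_0\ge M_0^{-1}I$ and $|\partial_y^3w_0|\le M_0$.

The symbols $\lesssim$, $O$ and $o$ refer to $\delta\to0$ with $\gamma,\sigma_\infty,r_0,M_0,M$ fixed. Constants written $C$ are also independent of $M$.

**Theorem.** *Assume (H1)–(H3) with $\delta$ small. The smooth solution of (1) has a finite maximal time of existence $t_*$, and the following hold for $0\le t<t_*$.*

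**(a)** $t_*=\tau_0+O(\tau_0^2)$.

**(b)** *We have $|v|+|\sigma-\sigma_\infty|\lesssim\tau_0^{1/6}$, so $\sigma\ge\sigma_\infty/2$. Also $\sup|\operatorname{curl}v(t)|=(1+o(1))\sup|\operatorname{curl}v(0)|\lesssim1$.*

**(c)** *There is a curve $\xi(t)$ with*
$$u_1(\xi(t))=(c+\delta w_0(0))\,t+O(\tau_0^2),\qquad u_2(\xi(t))=O(\tau_0^{19/16}),$$
*such that*
$$|\nabla\sigma|+|\nabla v|\le\frac{C}{t_*-t+\operatorname{dist}(\cdot,\xi(t))^2}.$$

**(d)** *There are rotations $\mathsf O(t)$ taking the south pole to $\xi(t)$, and numbers $\psi(t)$, whose frame satisfies $|\nabla_T\sigma|+|\nabla_Tv|\le C$. At $\xi(t)$, both $\nabla_N\sigma$ and $N\cdot\nabla_Nv$ equal $-\frac{1+o(1)}{2(t_*-t)}$.*

**(e)** *The $C^{1/3}$ norms of $\sigma$, $v$ and $v\cdot N+\sigma$ are at most $C$. At time $t_*$ the solution has an exact cube-root cusp at $\xi(t_*)$.*

Section 7 checks that all data of [ACQS, Theorem 3.2] satisfy (H1)–(H3), and that (a)–(e) give its six conclusions.

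### What is new

The main contribution is the proof. It consists of a first-order estimate along characteristics (§3), one energy estimate (§4), and interpolation (§5). It needs no modulation equations, self-similar time, stability analysis of a profile, hierarchy of singular energies or Nash–Moser iteration. Vorticity plays no part in the a priori estimates.

The statement also improves slightly. The data need not be close to the Burgers profile, any $\sigma_\infty>0$ is allowed, and the location of the shock is sharper.

Several ingredients are borrowed. The scaling is that of [BSV, ACQS], and the coordinates are those of [A2, SV]. Section 3 uses John's wave decomposition [J]. Section 4 combines Alinhac's good unknown [A1] with a multiplier in the manner of Friedrichs [F]. Space-time derivatives and weights that vanish at the final time also appear in [SV].

We use three standard facts without proof.

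* A smooth solution of (1) with $\sigma>0$ exists locally and continues while its $C^1$ norm is bounded. Disturbances of the rest state spread at speed at most $c$. See [M, Ch. 2] and [T, Ch. 16].
* By the method of characteristics, a smooth scalar Hamilton–Jacobi equation has a unique local smooth solution. It continues while its first two space derivatives are bounded.
* The Sobolev, Gagliardo–Nirenberg and Moser inequalities hold in the forms stated below. See [T, Ch. 13].

## 2. Characteristic coordinates

### The system

For $t\le2\tau_0$, $U$ is supported in $|x|\lesssim\delta^{1/3}$. We may therefore change the metric $g$ outside $|x|\le\frac12$, by a convex combination, so that it is Euclidean for $|x|\ge1$. We keep $N_0=\nabla x_1/|\nabla x_1|$ and $T_0=\partial_{x_2}/|\partial_{x_2}|$. Then (1) becomes

$$\partial_tU+A^1(x,U)\partial_{x_1}U+A^2(x,U)\partial_{x_2}U=F(x,U)\quad\text{on }\mathbb R^2, \tag{2}$$

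where $F$ collects the connection terms and $F(x,0)=0$. For a covector $\zeta$, with $\zeta_N=\zeta(N_0)$ and $\zeta_T=\zeta(T_0)/\sqrt2$,

$$\zeta_1A^1+\zeta_2A^2=\frac2{1+\alpha}\left[\zeta(v)I+\alpha\sigma\begin{pmatrix}\zeta_N&0&\zeta_T\\0&-\zeta_N&-\zeta_T\\ \zeta_T&-\zeta_T&0\end{pmatrix}\right].$$

This matrix is symmetric and has simple eigenvalues for $\zeta\ne0$. The matrix $A^1$ is diagonal.

Let $\lambda(x,U,p)$ be the largest eigenvalue of $A^1-pA^2$, and put

$$B=\lambda I-A^1+pA^2.$$

For small $U$ and $p$, the eigenvalues of $B$ are $0$ and $\Lambda_2,\Lambda_3\gtrsim1$. It has smooth orthonormal eigenvectors $r_1,r_2,r_3$, which equal the standard basis $e_1,e_2,e_3$ at $p=0$.

From the form of the metric, $n:=|\nabla x_1|=1+O(|x|^2)$ and $g^{12}=O(|x_2|)$. Hence

$$\lambda(x,U,0)=n(x)\big(c+U_1+\tfrac{1-\alpha}{1+\alpha}U_2\big),\qquad\lambda_p(x,U,0)=-A^2_{11}=O(|x_2|+|U_3|). \tag{3}$$

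### The change of variables

To study the interval $0\le t\le\theta\tau_0$, where $0\le\theta\le2$, we use $s\in[0,1]$ and set

$$t=\theta\delta^2s,\qquad x=(\delta^3X(s,y),\,\delta y_2),\qquad U=\delta V(s,y),\qquad J=\partial_1X,\qquad p=\delta^2\partial_2X.$$

Here $X$ solves the eikonal equation

$$\partial_sX=\theta\delta^{-1}\lambda(x,U,p),\qquad X(0,y)=y_1. \tag{4}$$

Thus the curves $y_1=\text{const}$ are sound fronts. While $J>0$, the chain rule gives

$$\partial_{x_1}U=\frac{\partial_1V}{\delta^2J},\qquad(\partial_{x_2}+p\,\partial_{x_1})U=\partial_2V, \tag{5}$$

and (2) becomes

$$JQ=\theta\delta^{-1}B\,\partial_1V,\qquad Q:=\partial_sV+\theta\delta H,\qquad H:=A^2\partial_2V-F. \tag{6}$$

Write $V=(w,q)$, and split any vector in the same way as $G=(G^w,G^q)\in\mathbb R\times\mathbb R^2$. Since $Br_1=0$, equation (6) gives $r_1\cdot Q=0$, that is,

$$Q^w=(e_1-r_1)\cdot Q. \tag{7}$$

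The derivative along sound rays is $L=\partial_s-\theta\delta\lambda_p\partial_2$.

We compare $X$ with

$$\bar X=y_1+s\theta\delta^{-1}\bar\lambda,\qquad\bar\lambda=n(x^0)(c+\delta w_0),\qquad x^0=(\delta^3y_1,\delta y_2).$$

By (H1), $\partial_y^j\bar\lambda=O(\delta)$ for $1\le j\le4$. On the support of $w_0$, the function $n(x^0)-1$ and its first two $y$-derivatives are $O(\delta^2\eta^{1/3})$. So (H2) and (H3) give

$$\bar J:=\partial_1\bar X=1+s\theta\big(\partial_1w_0+O_{C^2_y}(\delta^2)\big). \tag{8}$$

### The bootstrap assumption

Let $K\ge1$ be a large constant, to be chosen in §4. Until then, implicit constants do not depend on $K$, provided $\delta$ is small in terms of $K$. They never depend on $\theta$. Put

$$h=\delta^{3/8}/K,\qquad\partial=(\partial_s,\partial_1,\partial_2),\qquad D=(\delta\partial_s,\,h\partial_1,\,h\partial_2),\qquad Y=(V-V_0,\,X-\bar X).$$

Call $\theta$ *admissible* if $U$ and $X$ are smooth for $0\le s\le1$, with $J>0$ and

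$$|D^{\le1}\partial Y|\le h,\qquad|D^{\le3}(J-\bar J)|\le\delta. \tag{B}$$

The value $\theta=0$ is admissible, since then $Y=0$. **Through the end of §5, $\theta$ is admissible.**

By (B) and (H1), we have $|U|\lesssim\delta^{1/3}$, $|x-x^0|\lesssim\delta^2$ and

$$|\partial V|+|\partial_yX|+|\partial\partial_yV|+|\partial\partial_yX|\lesssim1. \tag{9}$$

By finite speed of propagation, $V$ is supported in $\Omega_0=\{|y_1|\le2\delta^{-2},\ |y_2|\le2\delta^{-2/3}\}$. Also $X=y_1+s\theta c/\delta$ where $|x^0|\ge2$.

A *coefficient* is a fixed smooth function of $(x,U,p)$ that is bounded together with its derivatives. It is *small* if it vanishes at $p=0$. The vectors $r_i-e_i$ are small, and so are the first row and first column of $B$. Since $\partial(x,U)=O(\delta)$ and $p,\partial p=O(\delta^2)$,

$$\partial f=O(\delta)\ \text{ for a coefficient},\qquad f,\ \partial f=O(\delta^2)\ \text{ for a small coefficient}. \tag{10}$$

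In particular $H$, $\partial H$, $Q$ and $\partial_yQ$ are bounded.

### A spatial weight

The two slower waves quickly cross the region where $J$ is small. To use this, set

$$b=\langle y_1\rangle^{-2/3},\qquad\chi(y_1)=1+\int_{-\infty}^{y_1}b^{8/5},\qquad\Gamma=\theta\delta^{-1}\chi',\qquad m=(1+\Gamma/K)^{1/2}.$$

The function $\chi$ is bounded, and $1\le m\lesssim\delta^{-1/2}$. The inequality $a\le1+a^{8/5}$, with $a=\delta^{-5/8}b$, gives $\theta b\le2\delta^{5/8}(1+\Gamma)$.

By (8) and (B), $J\ge1-O(\theta b+\delta)$ and $|DJ|+|D^2J|\lesssim h\theta b+\delta$. Also $|D^3J|\lesssim h^3+\delta$. Therefore

$$J+\Gamma\ge\tfrac12,\qquad KJ+\Gamma\ge\tfrac12Km^2,\qquad|DJ|+|D^2J|\lesssim\delta m^2,\qquad|D^3J|\lesssim\delta. \tag{11}$$

## 3. First derivatives

**Lemma 1.** *We have $|Y|+|\partial Y|+|\partial q|\lesssim\delta$ and $\theta|\partial_1q|\lesssim\delta^2$. Moreover,*

$$LJ=\theta\lambda_U\cdot\partial_1V+O(\delta^2),\qquad\partial_sJ=\theta\lambda_{U_1}\partial_1w+O(\delta)=\theta\partial_1w_0+O(\delta). \tag{12}$$

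*Proof.* By (7) and (10), $\partial_sw=Q^w-\theta\delta H^w$ and its first $y$-derivatives are $O(\delta)$. Integrating in $s$ gives $\partial(w-w_0)=O(\delta)$.

For $i=2,3$, let $L_i=J\partial_s-\theta\delta^{-1}\Lambda_i\partial_1$. By (6), $r_i\cdot L_iV=-\theta\delta J\,r_i\cdot H$. The product rule gives

$$\begin{aligned}L_i(r_i\cdot\partial V)={}&\partial(r_i\cdot L_iV)-\partial r_i\cdot L_iV+L_ir_i\cdot\partial V\\&-(\partial J)\,r_i\cdot\partial_sV+\theta\delta^{-1}(\partial\Lambda_i)\,r_i\cdot\partial_1V.\end{aligned}$$

The first three terms on the right are $O(\delta)$, by (9) and (10). So $f=(r_i\cdot\partial_sV,\ r_i\cdot\partial_1V,\ r_i\cdot\partial_2V)$ satisfies $|L_if|\lesssim|f|+\delta$. At $s=0$ we have $f=O(\delta)$, by (H2) and (6).

By (11), $L_i(s-\chi)=J+\Lambda_i\Gamma\gtrsim1$. Since $s-\chi$ is bounded, every backward integral curve of $L_i$ reaches $s=0$ within a parameter interval of length $O(1)$. Gronwall's inequality gives $f=O(\delta)$, and hence $\partial q=O(\delta)$.

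Now $Q=O(\delta)$, so $\theta\Lambda_i\,r_i\cdot\partial_1V=\delta J\,r_i\cdot Q=O(\delta^2)$. This bounds $\theta\partial_1q$.

The arguments $(x,U,p)$ and $(x^0,(\delta w_0,0),0)$ differ by $O(\delta^2)$ in $C^1_y$. Thus $\lambda-\bar\lambda=O(\delta^2)$ in $C^1_y$, and (4) gives $\partial(X-\bar X)=O(\delta)$. The bound for $Y$ follows by integration in $s$.

Applying $\partial_1$ to (4) gives the first identity in (12). The others follow from the bounds just proved and from $\lambda_{U_1}\partial_1w_0=\partial_1w_0+O(\delta^2)$. ∎

Write $a=\theta\partial_1w_0$. By (12),

$$J=1+sa+O(\delta),\qquad0<J|_{s=1}=J+(1-s)(a+O(\delta)).$$

The second relation gives $J/(1-s)\ge-a-O(\delta)$. Using the first, $J/(1-s)=J+sJ/(1-s)\ge1-O(\delta)$. Adding these bounds, we obtain

$$\frac{J}{1-s}\ge1-O(\delta),\qquad\frac{2J}{1-s}+\partial_sJ\ge1-O(\delta). \tag{13}$$

The second inequality is the reason that the weight $(1-s)^2$ suffices.

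## 4. The energy estimate

Let $k=34$ and $\Omega=\{|y_1|\le3\delta^{-3},\ |y_2|\le3\delta^{-1}\}$. Define

$$\omega=(1-s)^2e^{-Ks}\chi(y_1),\qquad\|f\|^2=\int_0^1\!\!\int_\Omega\omega|f|^2\,dy\,ds,\qquad\|f\|_j=\sum_{|\nu|\le j}\|D^\nu f\|.$$

Note that $\|1\|\lesssim\delta^{-2}$. The good unknowns and the energy are

$$\phi_\mu=\frac{D^\mu X}{J},\qquad G_\mu=D^\mu V-\phi_\mu\partial_1V,\qquad E=\delta^{-2}+\sum_{2\le|\mu|\le k}\big(\|G^w_\mu\|+\|mG^q_\mu\|+\|\phi_\mu\|\big).$$

The energy is finite because $J>0$ on the compact set $[0,1]\times\Omega$. Since $J$, $\partial_1V$, $m\partial_1q$, $DV$ and $DX$ are bounded,

$$\|DV\|_{k-1}+\|DX\|_{k-1}\lesssim E,\qquad\|mD^\mu q\|\lesssim E\quad(2\le|\mu|\le k). \tag{14}$$

**Lemma 2.** *If $K$ is large enough, then $E\lesssim\delta^{-2}$.*

*Proof.* **Step 1: products.** We use Moser's inequality

$$\Big\|\prod_iD^{\nu_i}f_i\Big\|\lesssim\sum_i\|f_i\|_j\prod_{l\ne i}\sup|f_l|,\qquad\sum_i|\nu_i|\le j. \tag{15}$$

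To justify it with our weight, pass to the variables $(s/\delta,y/h)$. For $s'\ge\delta$, the box $[0,s']\times\Omega$ then has all sides at least $1$. So the unweighted inequality holds on it with a uniform constant.

Square that inequality and integrate over $\delta\le s'\le1$ against the positive measure $-d\big((1-s')^2e^{-Ks'}\big)$. The resulting weight is comparable to $\omega$, uniformly when $K\delta\le1$. This proves (15).

We obtain the following bounds, up to constants:

$$\begin{array}{l|ccc}f&\sup|f|&\sup|Df|&\|Df\|_{k-2}\\\hline\text{coefficient}&1&\delta h&\delta E\\\text{small coefficient}&\delta^2&\delta^2h&\delta^2E/h\\\partial_yV,\ J,\ H&1&h&E/h\\Q&h&h&E/\delta\\Q^w&\delta^2h&\delta^2h&\delta E\end{array} \tag{16}$$

The pointwise bounds come from (B), (7), (9) and (10).

For the last column, (14) gives $\|D(x,U,p)\|_{k-2}\lesssim\delta E$. The chain rule and (15) then give the first row. A small coefficient is $p$ times a coefficient, and $\|p\|_{k-1}\lesssim\delta^2E/h$, which gives the second row. The other rows follow from (14), (15), the definitions of $H$ and $Q$, and (7).

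Fix $\mu$ with $2\le|\mu|\le k$. Write $\dot V=D^\mu V$, $\dot X=D^\mu X$, $G=G_\mu$ and $\phi=\phi_\mu$. Let $\mathcal O(a)$ denote any term with $\|\cdot\|\lesssim a$.

For a coefficient $f$, the chain-rule terms in $D^\mu f$ with at least two differentiated factors are $\mathcal O(\delta h\cdot\delta E)$, by (15). Also $D^\mu x=(\delta^3\dot X,0)$. Hence

$$D^\mu f=\delta f_U\cdot\dot V+\delta^2f_p\,\partial_2\dot X+\mathcal O(\delta^2E). \tag{17}$$

For the middle Leibniz terms $[f_1,f_2]:=D^\mu(f_1f_2)-f_1D^\mu f_2-(D^\mu f_1)f_2$, inequality (15) gives

$$\|[f_1,f_2]\|\lesssim\sup|Df_1|\,\|Df_2\|_{k-2}+\|Df_1\|_{k-2}\sup|Df_2|. \tag{18}$$

**Step 2: the differentiated equations.** By (4) and (17),

$$L\dot X=\theta\lambda_U\cdot\dot V+\mathcal O(\delta E). \tag{19}$$

Call a vector $R$ *harmless* if $\|R^w\|\lesssim\delta E$ and $\|R^q/m\|\lesssim E$. Put

$$\mathcal L=J\partial_s+\theta\delta JA^2\partial_2-\theta\delta^{-1}B\partial_1.$$

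We claim that applying $D^\mu$ to (6) gives

$$\mathcal L\dot V+(\partial_1\dot X)\,Q-\theta\delta(\partial_2\dot X)\,B_p\partial_1V=\text{harmless}. \tag{20}$$

By (16)–(18), $D^\mu Q=\partial_s\dot V+\theta\delta A^2\partial_2\dot V+\mathcal O(\delta^2E)$. Expand $D^\mu B$ by (17). Apart from $\mathcal O(\delta E)$, three terms remain to be checked.

* The term $(B_U\cdot\dot V)\partial_1V$ is $\mathcal O(E)$. Its first component is $\mathcal O(\delta^2E)$, because the first row of $B$ is small.
* The term $\delta^{-1}[B,\partial_1V]$ is $\mathcal O(E)$, by (16) and (18). Its first component is $\mathcal O(\delta E)$, by the second row of (16).
* The term $[J,Q]$ has first component $\mathcal O(\delta E)$, by (16) and (18). Its other components are sums of terms $D^\nu J\,D^{\mu-\nu}Q^q$ with $0<\nu<\mu$.

For these last terms we use (11). If $|\nu|\le2$, then by (14) and (16),

$$\|m^{-1}D^\nu J\,D^{\mu-\nu}Q^q\|\lesssim\|mD^{\mu-\nu}(\delta\partial_sq)\|+\delta^2\|mD^{\mu-\nu}H\|\lesssim E.$$

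If $|\nu|\ge3$, apply (15) to $D^3J$ and $DQ$ with $j=k-4$. The bound is $\delta\cdot E/\delta+(E/h)\cdot h\lesssim E$. This proves (20).

**Step 3: the good unknown.** We have $B_p=\lambda_pI+A^2$ and $\theta\delta^{-1}B\,\partial_1V/J=Q$. The product rule therefore gives

$$\mathcal L\Big(\dot X\,\frac{\partial_1V}J\Big)=\dot X\,\mathcal L\Big(\frac{\partial_1V}J\Big)+(L\dot X)\partial_1V+\theta\delta(\partial_2\dot X)B_p\partial_1V-(\partial_1\dot X)Q.$$

So (20) reads

$$\mathcal LG+\dot X\,\mathcal L(\partial_1V/J)+(L\dot X)\partial_1V=\text{harmless}. \tag{21}$$

Repeat this computation with $\partial_1$ in place of $D^\mu$. Then $\dot X$ becomes $J$ and $G$ becomes $0$. We obtain the pointwise identity

$$J\,\mathcal L(\partial_1V/J)+(LJ)\partial_1V=\theta(B_U\cdot\partial_1V)\partial_1V+O(\delta^2).$$

The product of $\phi$ with its right side is harmless. Subtract $\phi$ times this identity from (21). Likewise subtract $\phi$ times the first identity of (12) from (19). Since $L\dot X-\phi LJ=JL\phi$, the result is

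$$JL\phi=\theta\lambda_U\cdot G+\mathcal O(\delta E),\qquad\mathcal LG+\theta(\lambda_U\cdot G)\,\partial_1V=R,\quad R\text{ harmless}. \tag{22}$$

This system loses no derivatives and contains no negative power of $J$. Its operators do not depend on $\mu$.

**Step 4: initial values.** We claim that

$$\|D^\nu(V,X)|_{s=0}\|_{L^2(\Omega)}\lesssim\delta^{-2},\qquad1\le|\nu|\le k. \tag{23}$$

Near $s=0$, equations (4) and (6) express $\delta\partial_s(V,X)$ as a smooth function of $(x,U,\partial_yV,\partial_yX)$, uniformly in $\delta$ and $\theta$. At $s=0$ we have $\partial_yX=(1,0)$.

By induction, $D^\nu(V,X)|_{s=0}$ is a sum of bounded functions times products $\prod_i\partial_y^{\nu_i}(\partial_yV_0)$, possibly empty, with $\sum_i|\nu_i|\le k-1$. Moser's inequality in $y$, (H1) and $|\Omega|^{1/2}\lesssim\delta^{-2}$ give (23). The same bound follows for $G$ and $\phi$ at $s=0$.

**Step 5: integration by parts.** Multiply the second equation of (22) by $2\omega G$ and integrate. Both $G$ and $\phi$ vanish near $\partial\Omega$, and $\omega$ vanishes at $s=1$. Hence

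$$\iint\omega\,\mathcal I=\int_{s=0}\chi|G|^2+2\iint\omega\,G\cdot R,$$

where

$$\begin{aligned}\mathcal I={}&\Big(\frac{2J}{1-s}+KJ-\partial_sJ\Big)|G|^2+\frac\Gamma\chi\,G\cdot BG+2\theta(\lambda_U\cdot G)(\partial_1V\cdot G)\\&+\theta\delta^{-1}G\cdot(\partial_1B)G-\theta\delta\,G\cdot\partial_2(JA^2)G.\end{aligned}$$

By (9) and (10), the second line is $O(\delta|G|^2+|G||G^q|)$. By Lemma 1, the last term of the first line equals $2(\partial_sJ)|G|^2$ up to an error of the same size. Also

$$G\cdot BG=\sum_{i=2,3}\Lambda_i(r_i\cdot G)^2\ge c_1|G^q|^2-O(\delta^4)|G|^2$$

for some $c_1>0$. Thus (11) and (13) give, with $c_2>0$ independent of $K$,

$$\mathcal I\ge\tfrac12|G|^2+c_2Km^2|G^q|^2-O(|G||G^q|).$$

Since $R$ is harmless, it follows that

$$\|G\|^2+K\|mG^q\|^2\lesssim\delta^{-4}+\delta E^2+E\|mG^q\|.$$

Young's inequality gives $\|G\|+\|mG^q\|\lesssim\delta^{-2}+(\delta^{1/2}+K^{-1/2})E$.

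Next multiply the first equation of (22) by $2\omega(1-s)\phi/J$ and integrate. The left side gives

$$\iint\big(3+K(1-s)+O(\delta)\big)\omega\phi^2-\int_{s=0}\chi\phi^2.$$

On the right side, $(1-s)/J\le2$ by (13). Hence $\|\phi\|\lesssim\delta^{-2}+\|G\|+\delta E$.

Summing over $\mu$, we get $E\lesssim\delta^{-2}+(\delta^{1/2}+K^{-1/2})E$. Choose $K$ large and then $\delta$ small. ∎

From now on $K$ is fixed, so $h$ is comparable to $\delta^{3/8}$.

## 5. Closing the bootstrap

**Lemma 3.** *We have $|\partial_1(w-w_0)|\lesssim\delta^2$ and, for $0\le j\le3$,*

$$|D^j\partial Y|\lesssim\delta^{1-j/4},\qquad|D^j(J-\bar J)|\lesssim\delta^{2-j/4}. \tag{24}$$

*In particular, (B) holds with both right sides halved. Also $\partial_2(X-\bar X)=o(1)$ in $C^2_y$.*

*Proof.* **High derivatives.** Taylor's formula is

$$f(s)=f(0)+sf'(0)+\int_0^s(s-s')f''(s')\,ds'.$$

Since $s-s'\le1-s'$, the last term has $L^2(\Omega)$ norm $\lesssim\delta^{-2}\|D^2f\|$. By (14), (23) and Lemma 2,

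$$\sup_s\|D^\nu(V,X)\|_{L^2(\Omega)}\lesssim\delta^{-4},\qquad1\le|\nu|\le32.$$

The embedding $H^2\subset L^\infty$ in the variable $y/h$ gives

$$|D^\nu(V,X)|\lesssim\delta^{-4}h^{-1},\qquad1\le|\nu|\le30. \tag{25}$$

The same bound holds for $(V_0,\bar X)$, by (H1). Therefore $|D^{\le29}\partial Y|\lesssim\delta^{-6}$, while $|D^{\le29}f|\lesssim\delta^{-5}$ for $f=\theta\partial_1q$ and $f=J-\bar J$.

We now use the interpolation inequality

$$\sup|D^jf|\lesssim(\sup|f|)^{1-j/29}\,(\sup|D^{\le29}f|)^{j/29}, \tag{26}$$

which holds uniformly on boxes with sides at least $1$ in $(s/\delta,y/h)$. Since $7/29<1/4$, Lemma 1 and (26) give the first bound in (24). They also give

$$\theta|\partial_2\partial_1q|\lesssim\delta^{7/4}/h\lesssim\delta.$$

**The Jacobian.** Apply $\partial_1$ to $\partial_sw+\theta\delta H^w=Q^w$. Use (7), (10), the last bound, and $A^2_{11}=-\lambda_p+O(\delta^2)$. This gives $L\partial_1w=O(\delta^2)$.

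By (3) and Lemma 1, $|\lambda_p|\lesssim\min(1,\delta\langle y_2\rangle)$. So (H2) and (8) give

$$L\partial_1w_0=O(\delta^2),\qquad L\bar J=\theta\partial_1w_0+O(\delta^2).$$

Integrating along $L$ yields $\partial_1(w-w_0)=O(\delta^2)$. Then (12) gives $L(J-\bar J)=O(\delta^2)$, so $J-\bar J=O(\delta^2)$. Now (26) gives the second bound in (24). Since $\delta^{3/4}=o(h)$ and $\delta^{5/4}=o(\delta)$, this improves (B).

**The last assertion.** Let $f=\partial_s\partial_2(X-\bar X)=\theta\delta^{-1}\partial_2(\lambda-\bar\lambda)$. It is supported in $\Omega$, and $|f|\lesssim\delta$ by the proof of Lemma 1. The first row of (16) and (H1) give

$$\|\partial_y^{32}f\|\lesssim h^{-33}\delta^{-2}\lesssim\delta^{-115/8}.$$

The Gagliardo–Nirenberg inequality on $\mathbb R^2$, followed by Hölder's inequality in $s$, gives

$$\int_0^1\sup_y|\partial_y^2f|\,ds\lesssim\delta^{29/31}\int_0^1\|\partial_y^{32}f(s)\|_{L^2}^{2/31}ds\lesssim\delta^{29/31}\|\partial_y^{32}f\|^{2/31}\lesssim\delta^{1/124}.$$

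Thus $\partial_y^2\partial_2(X-\bar X)=o(1)$. The lower derivatives are covered by (24). ∎

## 6. Proof of the theorem

The functions $V$ and $X$ depend on $s$ and $\theta$ only through $s\theta=t/\tau_0$. From now on we regard them as functions of $(\theta,y)$, with $\theta=t/\tau_0$.

### Continuation

Let $\theta_*$ be the supremum of the admissible values. It is positive by local existence.

Suppose that $J$ had a positive lower bound on $[0,\theta_*)$. By (5) and (9), first $U$ and then $X$ would extend smoothly past $\theta_*$. Lemma 3 and continuity would force $\theta_*=2$. This is impossible, since $J(\theta,0)=1-\theta+O(\delta^2)$.

Hence $\inf J=0$. Since $J\ge1-\theta-O(\delta^2)$, we have $\theta_*>\frac12$.

Apply the lemmas with parameters increasing to $\theta_*$. By (25), $V$ and $X$ extend to $[0,\theta_*]$ as $C^{29}$ functions. On this interval,

$$\begin{gathered}\partial_1V=(\partial_1w_0,0)+O(\delta^2),\qquad\partial_2V=(\partial_2w_0,0)+O(\delta),\\\partial_2X=\theta\partial_2w_0+o(1)\quad\text{in }C^2(\Omega_0).\end{gathered} \tag{27}$$

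By (8) and (24), $J=1+\theta\partial_1w_0+\epsilon$, where

$$\epsilon=O(\delta^2),\qquad\partial_y\epsilon=O(\delta^{11/8}),\qquad\partial_y^2\epsilon,\ \partial_\theta\epsilon,\ \partial_\theta\partial_y\epsilon=o(1). \tag{28}$$

Since $\eta^{-1/3}\gtrsim\delta^{4/3}$ on $\Omega_0$, (27) and (H3) give

$$|\partial_1V|\le C\eta^{-1/3},\qquad|\partial_2V|\le C. \tag{29}$$

Below it suffices to estimate $U$. The covariant derivatives of $(v,\sigma)$ are linear combinations of derivatives of $U$, up to $O(|U|)$.

### Time, amplitude and vorticity

The function $J_*=J(\theta_*,\cdot)$ is nonnegative and has a zero $y^*$. By (28) and (H3),

$$0\le J_*(0)=1-\theta_*+O(\delta^2),\qquad0=J_*(y^*)\ge1-\theta_*-O(\delta^2).$$

Thus $t_*:=\theta_*\tau_0$ satisfies (a). The blow-up rate in (d) will show that $t_*$ is the maximal time.

We already know that $|U|\lesssim\delta^{1/3}$. The initial vorticity is $O(\delta^{-2}|\partial_1q_0|+|\partial_2V_0|+|U|)=O(1)$. The ratio $\operatorname{curl}v/\rho$ is constant along particle paths. This proves (b).

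### The zero of $J$

By (28) and (H3), $J_*\ge\min(|y|^2,1)/2M_0$ for $|y|\ge1/M$, and $\nabla^2J_*\ge I/2M_0$ for $|y|\le1/M$. So $y^*$ is the unique minimum point of $J_*$. Since $\nabla\partial_1w_0(0)=0$, we have $\nabla J_*(0)=O(\delta^{11/8})$, and hence $|y^*|\lesssim\delta^{11/8}$.

By (28), $\partial_\theta J=(J_*-1)/\theta_*+o(1)$. Integrating back from $\theta_*$ gives

$$J=\frac\theta{\theta_*}J_*+(1+o(1))(\theta_*-\theta)\ \ge\ C^{-1}\big(\theta_*-\theta+\min(|y-y^*|^2,1)\big). \tag{30}$$

### Location and gradient bound

Let $\xi(t)$ be the point with label $y^*$. Then

$$x_2(\xi)=\delta y_2^*=O(\delta^{19/8}),\qquad x_1(\xi(0))=O(\delta^4),\qquad\frac d{dt}x_1(\xi)=\lambda=c+\delta w_0(0)+O(\delta^2).$$

Since $u=(x_1+\frac12\psi_0x_2^2,\,x_2)$, this gives the location in (c).

For $y\in\Omega_0$, the distance $d$ from $x(y)$ to $\xi$ satisfies

$$d\le C\big(\delta^3|y_1-y_1^*|+\delta|y_2-y_2^*|\big)\le C\delta\min(|y-y^*|,\eta^{1/6}).$$

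So (30) gives $t_*-t+d^2\le C\delta^2J\eta^{1/3}$. By (5) and (29), $|\nabla U|\le C+C/(\delta^2J\eta^{1/3})$. This proves (c).

### The frame

The front through $\xi$ is a graph $x_1=f(x_2)$. At $\xi$, the numbers $x_2$, $f$ and $f'=p$ are $O(\delta^2)$. Also $f''=\delta\partial_2^2X=o(\delta)$ there, by (27) and because $\nabla\partial_2w_0(0)=0$.

Choose $\mathsf O$ near $I$ taking the south pole to $\xi$ and the $u_2$-direction to the tangent of the front. Choose $\psi$ so that the rotated parabola $u_1=\frac12\psi u_2^2$ has the same curvature as the front at $\xi$.

The pair $(\mathsf O,\psi)$ is a smooth function of $(x_2,f,f',f'')$ and equals $(I,\psi_0)$ when these vanish. Hence, on $|x|\le\frac12$, its tangent field $T$ is parallel to $\partial_{x_2}+P(x)\partial_{x_1}$ with $\|P\|_{C^2}=o(\delta)$. By (5),

$$(\partial_{x_2}+P\partial_{x_1})U=\partial_2V-\frac\Delta J\,\partial_1V,\qquad\Delta:=\partial_2X-\Pi,\qquad\Pi(y):=\delta^{-2}P(x(y)). \tag{31}$$

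The two curves have second-order contact at $\xi$, so $\Delta(y^*)=\partial_2\Delta(y^*)=0$. In particular $\Pi(y^*)=o(1)$. By the chain rule, the first and second derivatives of $\Pi$ are $o(1)$ on $\Omega_0$.

Next, $\partial_2J_*(y^*)=0$, and $\partial_\theta\partial_2J(\theta,y^*)=o(1)$ by (28). Together with (30), this gives

$$\partial_1\Delta(y^*)=\big(\partial_2J-\delta J\,\partial_{x_1}P\big)(y^*)=o(1)(\theta_*-\theta).$$

On $|y|\le1/M$ we have $|\nabla^2\Delta|\le C$, by (27) and (H3). Taylor's formula at $y^*$ and (30) give $|\Delta|\le CJ$ there. On the rest of $\Omega_0$,

$$|\Delta|\le C\min(|y|^2,1)+o(1)\langle y_2\rangle\le CJ\langle y_2\rangle.$$

By (29), the right side of (31) is therefore bounded by $C$. This is the tangential bound in (d).

At $\xi$, (5), (27) and (30) give $(t_*-t)\,\partial_{x_1}U=(-1,0,0)+o(1)$ and $(t_*-t)\,\partial_{x_2}U=o(1)$. Also $N=\partial_{x_1}+o(1)$ there. Since $\sigma-\sigma_\infty=\frac12(U_1-U_2)$ and $v\cdot N_0=\frac12(U_1+U_2)$, this completes (d).

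### Hölder regularity

Take two labels $y,y'$ with the same second coordinate, and let $\ell=|y_1-y_1'|$. Integrating (29) and (30) in $y_1$ gives

$$|V(y)-V(y')|\le C\min(\ell,\ell^{1/3}),\qquad|X(y)-X(y')|\ge C^{-1}\min(\ell^3,\ell).$$

Thus $|U(x)-U(x')|\le C|x_1-x_1'|^{1/3}$ when $x_2=x_2'$.

For general points, first move along a front until the second coordinates agree. By (5) and (29), this changes both $U$ and $x_1$ by at most $C|x_2-x_2'|$. The Hölder bounds in (e) follow, since $N$ is uniformly Lipschitz near the support of $v$.

At $\theta_*$, on the line $y_2=y_2^*$, we have

$$X-X(y^*)\sim\tfrac16\,\partial_1^2J_*(y^*)\,(y_1-y_1^*)^3\qquad\text{as }y_1\to y_1^*.$$

Here $\partial_1^2J_*(y^*)>0$, while $\partial_1V(y^*)=(-1,0,0)+o(1)$. So the increments of $\sigma$ and $v\cdot N_0$ are asymptotic to negative multiples of $(x_1-x_1(\xi))^{1/3}$. This proves (e) and the theorem. ∎

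## 7. The theorem of An, Chen, Qi and Su

### The profile and an example

The Burgers profile $\overline W$ is defined by $y_1=-(1+y_2^2)\overline W-\overline W^3$. Thus

$$\partial_1\overline W=-\frac1{1+y_2^2+3\overline W^2},\qquad\partial_2\overline W=2y_2\overline W\,\partial_1\overline W,\qquad\nabla^2\partial_1\overline W(0)=\operatorname{diag}(6,2).$$

Replacing $1$ by $y_3^2$ in the defining equation gives a function that is smooth off the origin and homogeneous of degree one for the weights $(3,1,1)$. Hence $|\partial_y^\nu\overline W|\le C_\nu\eta^{1/6-\nu_1/2-\nu_2/6}$.

These formulas show that $\overline W$ satisfies (H3) with an absolute $M_0$, once $M$ is large. They also show that $w_0=\zeta(\delta^2y_1,\delta^{2/3}y_2)\overline W$ and $q_0=0$ satisfy (H1)–(H3), where $\zeta\in C_c^\infty((-1,1)^2)$ equals $1$ near the origin. For these data $|\operatorname{curl}v(0)|=\frac12|\partial_2w_0|+o(1)$, so the vorticity is nontrivial. This proves [ACQS, Theorem 1.1].

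### Their hypotheses

In the notation of [ACQS, §3.1],

$$w_0=W_0+(\kappa_0-\sigma_\infty)/\delta,\qquad q_0=(Z_0+\sigma_\infty,\ \sqrt2A_0)/\delta,\qquad|\kappa_0-\sigma_\infty|\le\tau_0^{1/5}.$$

Their data equal the rest state outside the rectangle in (H1). Their modulation variables are normalised in [ACQS, §2.9] by

$$W_0(0)=0,\qquad\nabla W_0(0)=(-1,0),\qquad\nabla^2W_0(0)=0.$$

Write $M'$ for their large constant, which is fixed in terms of $\gamma,\sigma_\infty,r_0$ and an integer $k'\ge34$. Their assumptions imply:

1. $|q_0|\lesssim\delta$, $|\partial_2q_0|\lesssim\delta^2$, $|\partial_1q_0|\lesssim\delta^4$ and $\|\partial_y^{k'}V_0\|_{L^2}\lesssim M'$.
2. $|\partial_1W_0|\le16\eta^{-1/3}$, $|\partial_2W_0|\le16$ and $|\partial_y^j\partial_1W_0|\lesssim\eta^{-1/3}\ln M'$ for $j=1,2$.
3. $W_0-\overline W=o(1)$ in $C^4(|y|\le(\ln M')^{-5})$, and $\nabla(W_0-\overline W)=o(1)$ uniformly on $|y|\le\tau_0^{-1/10}$.

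Take $M$ large in terms of $M'$ and $k'$. Items 1 and 2 give (H2). They also give (H1) by Gagliardo–Nirenberg interpolation, because the support has area $O(\delta^{-8/3})$.

Finally, (H3) holds with an absolute $M_0$. On $|y|\le1/M$, use item 3, the normalisation and Taylor's formula. On $1/M\le|y|\le\tau_0^{-1/10}$, use item 3. For larger $|y|$, use item 2.

### Their conclusions

The six conclusions of [ACQS, Theorem 3.2] follow as shown.

| Conclusion in [ACQS] | Follows from |
|---|---|
| (1) Gradient blow-up along $\xi(t)$, with bounds away from it | (c), (d) |
| (2) Blow-up time | (a) |
| (3) Blow-up location | (c) |
| (4) Normal blow-up rate and bounded tangential derivatives | (c), (d) |
| (5) No vacuum | (b) |
| (6) Uniform $C^{1/3}$ bound | (e) |

For (3), note that $c+\delta w_0(0)=c+\kappa_0-\sigma_\infty=\frac{2\alpha}{1+\alpha}\kappa_0+O(\tau_0^{1/5})$. Thus (c) gives

$$u(\xi(t))=\Big(\tfrac{2\alpha}{1+\alpha}\kappa_0t,\ 0\Big)+o(\tau_0^{7/6}).$$

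In both papers the curve $\xi$ and the frame of $(\mathsf O,\psi)$ are produced by the proof. There they come from modulation equations; here they are read off from a sound front.
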